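\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dk}{\frac{d^3k}{(2\pi)^3}}
\begin{document}
\begin{titlepage}
\vskip0.5cm
\begin{center}
{\Large\bf Three-dimensional $O(N)$ lattice models}
\vskip 0.3cm
{\Large\bf without leading corrections to scaling:}
\vskip 0.3cm
{\Large\bf arbitrary $N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.3cm
\begin{abstract}
On the simple cubic lattice, the leading correction to scaling of the
nearest neighbour $\phi^4$ model can be tuned to zero for $N\le 4$, but not
for large $N$. We ask whether this limits the use of improved models.
At $N=\infty$ we prove that the obstruction is shared by every translation
invariant ferromagnet of finite range on every Bravais lattice. We also prove
that it is absent for the nearest neighbour ferromagnet on the truncated
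diamond lattice, where we obtain the improved coupling
$\lambda^*/N=0.1852\ldots$ in closed form. For finite $N$ we use the standard
renormalization group theory and the operator product expansion. We show
that on the simple cubic lattice two weak additional couplings remove both
the leading correction and the leading violation of rotational invariance,
for every $N$. Pair couplings suffice, unless one of two operator product
coefficients vanishes accidentally.
\end{abstract}
\end{titlepage}

\section{Introduction}
Universal quantities are defined by limits that a simulation never reaches.
A dimensionless quantity $R$, measured at the critical point on a lattice of
linear size $L$, approaches its fixed point value as
\begin{equation}
\label{fss}
R = R^* + a\,u_3\,L^{-\omega} + a'\,u_{rot}\,L^{-\omega_{rot}} + \ldots \;.
\end{equation}
For the three-dimensional $O(N)$ universality classes, $\omega$ lies between
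about $0.75$ and $1$. The second correction reflects the anisotropy of a
lattice with cubic symmetry and has $\omega_{rot}\approx 2$ \cite{CPRV98}.
The scaling fields $u_3$ and $u_{rot}$ depend on the Hamiltonian. A model
with $u_3=0$ is called improved. The search for such models began with high
temperature series \cite{ChFiNi} and was later combined with finite size
scaling \cite{spain,HaPiVi}.

We consider the Hamiltonians
\begin{equation}
\label{action}
H = -\frac{\beta}{2}\sum_{x,y} J_{xy}\,\vec\phi_x\cdot\vec\phi_y
 + \sum_x \vec\phi_x^{\,2} + \lambda\sum_x(\vec\phi_x^{\,2}-1)^2 \;,
\qquad \vec\phi_x\in\mathbb{R}^N ,
\end{equation}
with the weight $\exp(-H)$ and $0<\lambda\le\infty$. The standard model has
$J_{xy}=1$ for nearest neighbours on the simple cubic lattice and $J_{xy}=0$
otherwise. Hasenbusch \cite{Ha01} found that it is improved at a finite
coupling $\lambda^*$ for $N=3$ and $4$. He left open whether improvement is
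restricted to $N$ below some finite $N_c$.

For the standard model the answer is now known. Simulations make
$\lambda^*$ highly unlikely for $N=5$ and exclude it for the larger values
studied \cite{Ha22}, and there is no $\lambda^*$ at $N=\infty$ \cite{pisa}.
With an antiferromagnetic coupling added, an improved model is known at
$N=\infty$ \cite{CPR}. We know of no improved ferromagnet for $N>5$, and of
no construction that covers every finite $N$.

Here we obtain three results.
\begin{itemize}
\item[(A)] At $N=\infty$, no translation invariant ferromagnet of finite
range on a Bravais lattice is improved, whatever the couplings and $\lambda$.
\item[(B)] At $N=\infty$, the nearest neighbour ferromagnet on the truncated
diamond lattice is improved at $\lambda^*/N=0.1852\ldots$. In the $1/N$
expansion this zero persists for all large $N$.
\item[(C)] For every finite $N$, two weak couplings can be added on the simple
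cubic lattice such that $u_3=u_{rot}=0$.
\end{itemize}
The statements at $N=\infty$ are proved. Result (C) is derived within the
renormalization group (RG) theory on which eq.~(\ref{fss}) rests. Its
assumptions are listed in section \ref{assume}.

In section 2 we compute the correction amplitude at $N=\infty$ for a general
lattice. Sections 3, 4 and 5 contain the derivations of (A), (B) and (C).
A comparison with earlier work and the conclusions follow.

\section{Finite size scaling at $N=\infty$}
The method of this section is standard; see refs.~\cite{Brezin,CaPe,CPR}.
We go through it because we need lattices with several sites per cell.

\subsection{The gap equation}
Let the lattice and the symmetric, finite range couplings $J_{xy}$ be
periodic under a Bravais lattice $\Lambda$. The finite system is
$\mathbb{R}^3/L\Lambda$ and has $V$ sites. We require that all sites are
related by symmetries of the finite system. Put $q=\sum_y J_{xy}>0$ and
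$\Delta=q-J$. We require that the Bloch matrix $\Delta(k)$ is positive
definite in the Brillouin zone (BZ), except for a single eigenvalue $E(k)$
that vanishes at $k=0$ with a positive definite Hessian. This holds whenever
$J_{xy}\ge0$ and the bonds connect the lattice. We choose linear coordinates
such that
\begin{equation}
\label{norm}
E(k)=k^2+O(k^4) \;,
\end{equation}
and denote the volume per site by $v$. The propagator at coinciding points is
\begin{equation}
G_L(s)=\frac1V\,\tr\,(\Delta+s)^{-1}, \qquad
G(s)=\lim_{L\to\infty}G_L(s)=v\int_{BZ}\dk\,\tr\,(\Delta(k)+s)^{-1}.
\end{equation}

We take $N\to\infty$ at fixed $L$, $b=\beta/N$ and $g=\lambda/N$. For
$N\ge V$ the matrix $Q_{xy}=\vec\phi_x\cdot\vec\phi_y$ has a density
proportional to $e^{-NS(Q)}$ times a factor independent of $N$, where
\begin{equation}
S(Q)=-\frac12\ln\det Q-\frac b2\,\tr\,JQ+g\sum_x(Q_{xx}-1)^2 \;.
\end{equation}
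On positive definite matrices $S$ is strictly convex, and it diverges at the
boundary and at infinity. Hence $Q$ concentrates at the unique minimum, which
has all the symmetries of the lattice. Stationarity gives
$Q^{-1}=b(\Delta+s)$ with $s>0$ and $b(q+s)=4g(Q_{xx}-1)$. That is,
\begin{equation}
\label{gap}
G_L(s)=b+\frac{b^2}{4g}\,(q+s) \;.
\end{equation}
For $g=\infty$ the constraint $Q_{xx}=1$ leads to the same equation.

At the critical point, $s=0$ solves eq.~(\ref{gap}) in infinite volume.
With $W=G(0)$ this means
\begin{equation}
\label{crit}
W=b_c+q\,w \;, \qquad w\equiv\frac{b_c^2}{4g} \;.
\end{equation}
As $g$ grows from $0$ to $\infty$, $b_c$ grows from $0$ to $W$. Therefore
$w$ decreases from $W/q$ to $0$, with a non-zero derivative at finite $g$.

\subsection{The amplitude of the leading correction}
Let $\zeta(k)$ be a smooth cutoff that is supported inside the BZ and equals
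one near $k=0$. Define
\begin{equation}
\rho(k,s)=\tr\,(\Delta(k)+s)^{-1}-\frac{\zeta(k)}{k^2+s} \;.
\end{equation}
Near $k=0$, $\rho$ equals $(k^2-E)/[(E+s)(k^2+s)]$ plus a smooth function.
By eq.~(\ref{norm}), $\partial_s^2\rho$ and all fourth derivatives of $\rho$
in $k$ are bounded by a constant times $(k^2+s)^{-2}$. Their integrals over
the BZ are thus $O(s^{-1/2})$. Furthermore,
\begin{equation}
\int\dk\,\frac{\zeta}{k^2+s}=\int\dk\,\frac{\zeta}{k^2}-\frac{\sqrt s}{4\pi}
+s\int\dk\,\frac{1-\zeta}{k^4}+O(s^2) \;.
\end{equation}
Adding the Taylor expansion of $\int\rho$ to first order in $s$, we get
\begin{equation}
\label{Gexp}
G(s)=W-\frac{v\sqrt s}{4\pi}-B\,s+O(s^{3/2}) \;,
\end{equation}
\begin{equation}
\label{Bdef}
B=v\int_{BZ}\dk\left[\tr\,\Delta(k)^{-2}-\frac1{k^4}\right]
-v\int_{\mathbb{R}^3\setminus BZ}\dk\,\frac1{k^4} \;.
\end{equation}

By Poisson summation, $G_L-G$ is the sum over $x\in L\Lambda\setminus\{0\}$
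of the Fourier coefficients of the integrand of $G$. We integrate by parts
four times in the terms $\rho$ and $(1-\zeta)/(k^2+s)$. This shows that each
coefficient equals $v\,e^{-\sqrt s|x|}/(4\pi|x|)+O(|x|^{-4}s^{-1/2})$.
With $s=y^2/L^2$ we obtain
\begin{equation}
\label{GL}
G_L=W+\frac{v\,\Phi(y)}{4\pi L}-\frac{B\,y^2}{L^2}+O(L^{-3}) \;,\qquad
\Phi(y)=-y+\sum_{x\in\Lambda\setminus\{0\}}\frac{e^{-y|x|}}{|x|} \;,
\end{equation}
uniformly for $y$ in compact subsets of $(0,\infty)$. The function $\Phi$
falls from $+\infty$ to $-\infty$ with $\Phi'<0$. It has one zero, $y^*$.

At $b=b_c$ the gap equation reads $G_L(s)=W+ws$. Its solution is unique, and
by eq.~(\ref{GL}) it satisfies
\begin{equation}
\frac{v}{4\pi}\,\Phi(y)=\frac{(B+w)\,y^2}{L}+O(L^{-2}) \;.
\end{equation}
As phenomenological coupling we take $\xi_{2nd}/L$. Here
$\xi_{2nd}^2=[\chi(0)/\chi(k_1)-1]/k_1^2$, where $\chi(k)$ is the Fourier
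transform of the two-point function and $k_1$ is a smallest non-zero momentum.
We have $\chi(0)=1/(bs)$ and $\chi(k_1)=[1+O(L^{-2})]/[b(k_1^2+s)]$.
Hence $\xi_{2nd}/L=1/y+O(L^{-2})$, and
\begin{equation}
\label{master}
\frac{\xi_{2nd}}{L}=\frac1{y^*}+\frac{4\pi}{v\,|\Phi'(y^*)|}\,\frac{B+w}{L}
+O(L^{-2}) \;.
\end{equation}
This is eq.~(\ref{fss}) with $\omega=1$ and $u_3\propto B+w$. In view of the
range of $w$, an improved coupling exists if and only if
\begin{equation}
\label{criterion}
-W/q<B\le 0 \;.
\end{equation}
For $B=0$ it is $\lambda^*=\infty$. For $-W/q<B<0$ it is a simple zero of the
amplitude, located by eq.~(\ref{crit}) at
\begin{equation}
\label{gstar}
\frac{\beta_c}{N}=W+qB \;,\qquad \frac{\lambda^*}{N}=\frac{(W+qB)^2}{-4B} \;.
\end{equation}
The standard model has $B=B_{sc}=0.012164\ldots$ \cite{CPR} and fails the test.

\section{Ferromagnets on Bravais lattices}
Now let there be one site per cell, and let $J_{0x}\ge0$. We shall prove that
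$B>0$. The dispersion relation and the normalization (\ref{norm}) are
\begin{equation}
\label{disp}
E(k)=\sum_x J_{0x}\,(1-\cos k\cdot x) \;,\qquad
\sum_x J_{0x}\,(k\cdot x)^2=2k^2 \;.
\end{equation}
The obvious bound $E\le k^2$ makes the first term of eq.~(\ref{Bdef})
positive. We need a bound that is strong enough to outweigh the second term.

\subsection{A bound on the dispersion relation}
We first show that for all real $z$, $u$ and every integer $n$
\begin{equation}
\label{ineq}
1-\cos(nz+u)\;\le\; n^2(1-\cos z)+nu\sin z+\frac{u^2}{2} \;.
\end{equation}
Let $f(u)$ be twice the right side minus twice the left side, and put
$\theta=nz+u$. Since $f\to\infty$ for $|u|\to\infty$, $f$ has a minimum.
There $u+n\sin z=\sin\theta$, and it follows that
\begin{equation}
\label{kepler}
\theta-\sin\theta=n\,(z-\sin z) \;,\qquad
f=n^2(1-\cos z)^2-(1-\cos\theta)^2 \;.
\end{equation}
Define the cycloid $\psi$ by $\psi(t-\sin t)=1-\cos t$. It is even and
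$2\pi$-periodic, with $\psi(0)=0$. Its slope is $\cot(t/2)$, so it is
increasing and concave on $[0,\pi]$. If $X$ has the distance $d$ from
$2\pi\mathbb{Z}$, then $nX$ has at most the distance $\min(\pi,|n|d)$.
Concavity therefore gives $0\le\psi(nX)\le|n|\,\psi(X)$. For $X=z-\sin z$
this says $0\le1-\cos\theta\le|n|(1-\cos z)$. Thus $f\ge0$, which proves
eq.~(\ref{ineq}).

Let $K\neq0$ be a reciprocal lattice vector. Rescale lengths and $J$ such
that $|K|=2\pi$, keeping eq.~(\ref{disp}). Write $k=zK/(2\pi)+p$ with
$p\perp K$. Then $k\cdot x=n_xz+p\cdot x$, where $n_x=K\cdot x/(2\pi)$ is an
integer. By eq.~(\ref{disp}),
\begin{equation}
\sum_xJ_{0x}\,n_x^2=2 \;,\qquad \sum_xJ_{0x}\,n_x\,p\cdot x=0 \;,\qquad
\sum_xJ_{0x}\,(p\cdot x)^2=2p^2 \;.
\end{equation}
We multiply eq.~(\ref{ineq}) by $J_{0x}\ge0$ and sum over $x$. The result is
\begin{equation}
\label{bound}
E(k)\le p^2+\hat z^2 \;,\qquad \hat z=2\sin(z/2) \;.
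\end{equation}

\subsection{The sign of the amplitude}
We take as BZ the Voronoi cell of the reciprocal lattice, in the coordinates
of eq.~(\ref{disp}). The cones over its faces partition $\mathbb{R}^3$. We
show that each cone makes a positive contribution to eq.~(\ref{Bdef}).

A face is the common boundary of the cells around $0$ and around some $K$.
It is convex and invariant under $k\to K-k$, so it contains $K/2$ in its
interior. We rescale as above, which multiplies the contribution by a
positive factor. In cylindrical coordinates $(z,|p|,\alpha)$ the cone is then
given by $z\ge0$ and $|p|\le T(\alpha)z$, with $0<T(\alpha)<\infty$. Its part
inside the BZ is $z\le\pi$.

For $m>0$ let
\begin{equation}
M(m,z)=\int_0^{Tz}\frac{p\,dp}{(p^2+m)^2}=\frac{T^2z^2}{2m\,(m+T^2z^2)} \;.
\end{equation}
By eq.~(\ref{bound}), the contribution of the cone is at least a positive
multiple of $\int d\alpha\,I(T(\alpha))$, where
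\begin{equation}
I(T)=\int_0^\pi dz\,\left[M(\hat z^2,z)-M(z^2,z)\right]
-\int_\pi^\infty dz\;M(z^2,z) \;.
\end{equation}
Put $\mu=T^2/[2(1+T^2)]$. Then $M(z^2,z)=\mu/z^2$. Since $\hat z^2<z^2$, we
also have $M(\hat z^2,z)>\mu/\hat z^2$. Therefore
\begin{equation}
\frac{I(T)}{\mu}>\int_0^\pi dz\left(\frac1{\hat z^2}-\frac1{z^2}\right)-\frac1\pi
=\left[\frac1z-\frac12\cot\frac z2\right]_0^\pi-\frac1\pi=0 \;.
\end{equation}
We conclude that $B>0$. The amplitude in eq.~(\ref{master}) is strictly
positive for all $0<g\le\infty$, which is result (A). Going to the bcc or fcc
lattice, making the couplings anisotropic, or adding ferromagnetic couplings
to further neighbours cannot produce a $\lambda^*$ at $N=\infty$.

\section{The truncated diamond lattice}
Replace each site of the diamond lattice by a tetrahedron of four sites, one
on each of its bonds. Every new site is coupled to the three other sites of
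its tetrahedron with $J=1$. It is coupled with $J=j>0$ to the site at the
other end of the diamond bond. Thus $q=3+j$. The lattice has cubic symmetry
and all its sites are equivalent, so section 2 applies. For a suitable size
of the tetrahedra, the four partners of a site are exactly its nearest
neighbours. The choice $j=1$ is then the plain nearest neighbour model.

\subsection{Reduction to the diamond lattice}
Relations between the spectra of a graph and its truncation are known
\cite{Shirai}. We derive the weighted version that we need.

Let the diamond lattice have $n$ sites and the Laplacian $\Delta_d$. Let $P$
be the $4n\times n$ matrix that copies the value at a diamond site to the
four sites of its tetrahedron. Let $\Sigma$ exchange the two ends of each
diamond bond. Then
\begin{equation}
\Delta=4-PP^T+j\,(1-\Sigma) \;,\qquad P^TP=4 \;,\qquad P^T\Sigma P=4-\Delta_d \;.
\end{equation}
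Put $c=4+2j$. The matrix $D=s+4+j(1-\Sigma)$ has the eigenvalues $s+4$ and
$s+c$, each $2n$ times. Its inverse is $(s+4+j+j\Sigma)/[(s+4)(s+c)]$. Hence
\begin{align}
\det(\Delta+s)&=\det D\;\det(1-P^TD^{-1}P) \nonumber\\
&=[(s+4)(s+c)]^{n}\,\det(s^2+cs+j\Delta_d) \;.
\end{align}
We take the logarithmic derivative, divide by $4n$, and let $n\to\infty$:
\begin{equation}
\label{decim}
G(s)=\frac{2s+c}{4j}\;G_d\!\left(\frac{s^2+cs}{j}\right)
+\frac14\left(\frac1{s+4}+\frac1{s+c}\right) .
\end{equation}
Here and below the index $d$ refers to the diamond lattice. Comparison with
eq.~(\ref{Gexp}) gives
\begin{equation}
\label{WB}
W=\frac{c\,W_d}{4j}+\frac1{16}+\frac1{4c} \;,\qquad
B=\frac{c^2B_d}{4j^2}-\frac{W_d}{2j}+\frac1{64}+\frac1{4c^2} \;.
\end{equation}
The term $-W_d/(2j)$ is what allows $B$ to become negative.

\subsection{The constants of the diamond lattice}
The numbers of closed walks of length $2m$ on the diamond lattice are the
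Domb numbers $d_m=1,4,28,256,2716,\ldots$. Their generating function is known
\cite{ChZu,Gutt}. Using Clausen's formula it can be written as
\begin{equation}
\sum_{m\ge0}d_m\,t^m=\frac{F(X)^2}{1-4t} \;,\qquad
F(X)={}_2F_1\!\left(\tfrac16,\tfrac13;1;X\right),\qquad
X=\frac{108\,t^2}{(1-4t)^3} \;,
\end{equation}
for $0\le t<1/16$. With $t=(4+s)^{-2}$, the sum equals $(4+s)\,G_d(s)$. Thus
\begin{equation}
G_d(s)=\frac{4+s}{12+8s+s^2}\;F(X)^2 \;,\qquad
1-X=\frac{s\,(8+s)\,(18+8s+s^2)^2}{(12+8s+s^2)^3} \;.
\end{equation}
The prefactor is $\frac13(1-\frac5{12}s)+O(s^2)$, and $1-X=\frac32s+O(s^2)$.
The connection formula of Gauss gives
\begin{equation}
F=a_0\left[1+\tfrac19(1-X)\right]+a_1\sqrt{1-X}+O\big((1-X)^{3/2}\big) \;,
\end{equation}
with $a_0=\Gamma(\frac12)/[\Gamma(\frac56)\Gamma(\frac23)]$ and
$a_1=\Gamma(-\frac12)/[\Gamma(\frac16)\Gamma(\frac13)]$. By the reflection
formula, $a_0a_1=-\sqrt3/(2\pi)$. The constant term of $G_d$ is $a_0^2/3$.
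The coefficient of $s$ is
$\frac13[\frac32(a_1^2+\frac29a_0^2)-\frac5{12}a_0^2]=\frac12a_1^2-\frac1{36}a_0^2$.
We find
\begin{equation}
\label{diamond}
W_d=\frac{3\,\Gamma(1/3)^6}{2^{14/3}\pi^4}=0.448220\ldots \;,\qquad
B_d=\frac{W_d}{12}-\frac1{8\pi^2W_d}=0.009095\ldots \;.
\end{equation}
The diamond lattice itself still fails the test (\ref{criterion}).

\subsection{The improved coupling}
For $j=1$ we have $q=4$ and $c=6$. Eqs.~(\ref{WB},\ref{diamond}) give
\begin{equation}
W=\frac32W_d+\frac5{48}=0.77649\ldots \;,\qquad
B=\frac{W_d}4+\frac{13}{576}-\frac9{8\pi^2W_d}=-0.11968\ldots \;.
\end{equation}
Since $W/q=0.1941\ldots$, the condition (\ref{criterion}) holds strictly.
By eq.~(\ref{gstar}), the nearest neighbour model has exactly one improved
coupling at $N=\infty$:
\begin{equation}
\label{lamstar}
\frac{\lambda^*}{N}=
\frac{\left(\dfrac52W_d+\dfrac7{36}-\dfrac9{2\pi^2W_d}\right)^2}
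{\dfrac9{2\pi^2W_d}-W_d-\dfrac{13}{144}}=0.1852\ldots \;,\qquad
\frac{\beta_c}{N}=0.2977\ldots \;.
\end{equation}
In the $1/N$ expansion, eq.~(\ref{master}) is the leading term of the
amplitude. Its zero is simple and lies at finite, positive $g$, so the higher
orders only displace it by $O(1/N)$. This is result (B).

One can also improve the model with spins of unit length. By eq.~(\ref{WB}),
$B$ is positive for $j\to0$ and for $j\to\infty$, while it is negative at
$j=1$. It therefore vanishes on both sides of $j=1$, namely at
$j\approx0.202$ and $j\approx7.17$. At these values $\lambda^*=\infty$.

\section{Finite $N$ on the simple cubic lattice}
\subsection{The model and the assumptions}
\label{assume}
Fix $N$ and $\lambda$. To the standard model we add
\begin{equation}
\label{extra}
\delta H=-\sum_{i=1,2}\kappa_i\sum_x\sum_{r\in S_i}
\vec\phi_x\cdot\vec\phi_{x+\ell r} \;.
\end{equation}
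Here $\ell$ is a positive integer. The set $S_1$ contains the three unit
vectors along the axes, and $S_2$ contains the six face diagonals
$(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. The idea is that a weak coupling at
a large distance acts on a system that is already close to the fixed point.
Its effect can therefore be computed, although the standard model is not
solvable. We use the following input.

(i) The RG theory \cite{cardy}. The critical standard model flows to the
$O(N)$ fixed point. Near it, the Hamiltonian is $H^*+\sum_iu_i\int O_i$, and
the scaling fields are smooth functions of the couplings. The only relevant
field allowed by the symmetries is the thermal one, $u_t$. The exponents
satisfy $\eta<1/2$ and $0<\omega<\omega_{rot}$.

(ii) The operator product expansion at the fixed point,
\begin{align}
\label{ope}
\vec\phi_x\cdot\vec\phi_{x+r}\simeq\frac{A}{|r|^{1+\eta}}\Big[1
&+C_t\,|r|^{3-1/\nu}\,O_t+C_3\,|r|^{3+\omega}\,O_3 \nonumber\\
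&+C_{rot}\,|r|^{3+\omega_{rot}}\,h(r)\,O_{rot}+\ldots\Big] \;.
\end{align}
The constant $A>0$ is the amplitude of the critical two-point function.
We have dropped total derivatives and the terms that cancel in the sum over
$S_i$, among them the stress tensor. Of the spin four operator only the cubic
component survives. It comes with $h(r)=\sum_\mu r_\mu^4/|r|^4-3/5$.

(iii) $C_3\ne0$ and $C_{rot}\ne0$. Both coefficients are non-zero at the first
non-trivial order of the $\epsilon$-expansion and of the $1/N$ expansion
\cite{Henr,AHL}, and in the conformal bootstrap for $N=1$ \cite{SD}.
We cannot exclude an accidental zero at some $N$. That case is treated at the
end of section \ref{fields}.

\subsection{The scaling fields}
\label{fields}
We block the system by the factor $\ell$. For $\kappa_i=0$ the scaling fields
become $\tau=u_t\ell^{1/\nu}$, $u_3\ell^{-\omega}$,
$u_{rot}\ell^{-\omega_{rot}}$, and so on. We use $\tau$ in place of $\beta$.
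The term (\ref{extra}) becomes an interaction whose range is of order one.
The sum over $x$ gives a factor $\ell^3$, and the two fields give
$A\ell^{-1-\eta}$. Its couplings are therefore
\begin{equation}
\gamma_i=A\,\kappa_i\,\ell^{\,2-\eta} \;.
\end{equation}

We have to check that the coefficients of the expansion in $\gamma_i$ stay
finite when the cutoff $1/\ell$ is removed. The two fields of a single term
are a fixed distance apart. Singularities arise only when fields of different
terms meet. Suppose $n\ge2$ terms are tied together by such collisions, each
within a distance $\delta$. The phase space scales as $\delta^{3(n-1)}$.
At most $2n$ fields of dimension $(1+\eta)/2$ take part. The region thus
contributes at most of order
\begin{equation}
\delta^{\,3(n-1)-n(1+\eta)}=\delta^{\,n(2-\eta)-3} \;,
\end{equation}
which tends to zero because $\eta<1/2$. Each insertion of $O_t$ near a field
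brings a factor $\delta^{1/\nu}$ and is harmless as well. The short distance
effects of the irrelevant operators are already contained in $A$ and the
$u_i$. Their remaining effects vanish for $\ell\to\infty$. Hence no order in
$\gamma_i$ is enhanced by a power of $\ell$.

The first order follows by inserting eq.~(\ref{ope}) into eq.~(\ref{extra}).
We have $h=2/5$ on $S_1$, while $h=-1/10$ and $|r|=\sqrt2$ on $S_2$.
The scaling fields of the blocked system are
\begin{align}
U_t&=\tau-3\,C_t\,(\gamma_1+2p_t\gamma_2)+\ldots \;, \label{Ut}\\
U_3&=u_3\,\ell^{-\omega}-3\,C_3\,(\gamma_1+2p_3\gamma_2)+\ldots \;, \label{U3}\\
U_{rot}&=u_{rot}\,\ell^{-\omega_{rot}}
-\tfrac35\,C_{rot}\,(2\gamma_1-p_{rot}\gamma_2)+\ldots \;, \label{Urot}
\end{align}
where
\begin{equation}
p_t=2^{(2-\eta-1/\nu)/2},\qquad p_3=2^{(2-\eta+\omega)/2},\qquad
p_{rot}=2^{(2-\eta+\omega_{rot})/2}.
\end{equation}
The omitted terms are $O(|\gamma|^2+|\gamma||\tau|)+o(1)\,|\gamma|$, where
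$o(1)$ refers to $\ell\to\infty$.

Now put $\tau=\ell^{-\omega}\hat\tau$ and $\gamma_i=\ell^{-\omega}\hat\gamma_i$.
For $\ell\to\infty$, the map from $(\hat\tau,\hat\gamma_1,\hat\gamma_2)$ to
$\ell^{\omega}(U_t,U_3,U_{rot})$ converges uniformly on bounded sets to an
affine map. In the limit, $u_3$ is evaluated at the critical point of the
standard model, and the term with $u_{rot}$ drops out. The linear part has
the determinant
\begin{equation}
-\tfrac95\,C_3\,C_{rot}\,(p_{rot}+4p_3)\neq0 \;.
\end{equation}
By Brouwer's fixed point theorem, the equations $U_t=U_3=U_{rot}=0$ have an
exact solution for every sufficiently large $\ell$. It converges to the zero
of the affine map. In terms of the original couplings,
\begin{equation}
\label{kstar}
\kappa_1^*\simeq\frac{u_3\;\ell^{-(2+\omega-\eta)}}
{3\,A\,C_3\,\big(1+2^{\,2+(\omega-\omega_{rot})/2}\big)} \;,\qquad
\kappa_2^*\simeq2^{(\eta-\omega_{rot})/2}\,\kappa_1^* \;.
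\end{equation}
At this solution $\gamma_i=O(\ell^{-\omega})$, which justifies the expansion.
All other scaling fields of the blocked system are small too. The model is
therefore critical and belongs to the $O(N)$ universality class, and both
corrections in eq.~(\ref{fss}) are absent. Note that neither the size nor the
sign of $u_3$ had to be known.

Assumption (iii) serves only to keep $\delta H$ bilinear. The scaling limit is
generated by $\vec\phi$. Hence no non-trivial combination of $O_3$ and
$O_{rot}$ is orthogonal to all $O(N)$-invariant products of fields. There are
thus two such products, symmetrized under the cubic group, whose coefficients
of $O_3$ and $O_{rot}$ form an invertible matrix. We smear the positions of
their fields with narrow smooth weights, dilate by $\ell$, and use them in
place of eq.~(\ref{extra}). We take $\lambda=\infty$, so that $H$ stays
bounded. A collision of $n\ge2$ fields now contributes
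$\delta^{\,3(n-1)-n(1+\eta)/2}\to0$, and the rest of the argument is
unchanged. This completes result (C).

\subsection{A check at $N=\infty$}
At $N=\infty$ we can test eq.~(\ref{kstar}) without using (i)--(iii). Put
$\kappa_i/\beta=\sigma_i\ell^{-3}$ with bounded $\sigma_i$, and let $E_0$ be the
dispersion relation of the standard model. In lattice units,
$E=Z E_0+\ell^{-3}e$, where $Z=1+(\sigma_1+4\sigma_2)/\ell$ and
\begin{equation}
e(k)=\sum_i\sigma_i\sum_{r\in S_i}2\,(1-\cos\ell k\cdot r)
-\ell^2(\sigma_1+4\sigma_2)\,E_0(k) \;.
\end{equation}
We have $|e|\le\mathrm{const}\cdot\min(\ell^4k^4,\ell^2k^2)$. Thus $E>0$ for
$k\ne0$ and large $\ell$, and $\int_{BZ}e^2/k^8=O(\ell^5)$.
Eq.~(\ref{Bdef}) gives
\begin{equation}
B=B_{sc}-\frac{2}{\ell^3}\int_{BZ}\dk\,\frac{e}{E_0^3}+O(\ell^{-1}) \;.
\end{equation}
We rescale $k$ by $\ell$ and use dominated convergence together with
\begin{equation}
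\int\dk\,\frac{1-\cos k\cdot r-(k\cdot r)^2/2}{k^6}=-\frac{|r|^3}{96\pi} \;.
\end{equation}
The result is $B\to B_{sc}+(\sigma_1+2^{5/2}\sigma_2)/(8\pi)$. Meanwhile $w$
tends to its value in the standard model.

The anisotropic quartic term of $E$ is
$-\frac1{12}[1+\ell(\sigma_1-2\sigma_2)]\sum_\mu k_\mu^4$. It vanishes for
$\sigma_2=(\sigma_1+1/\ell)/2$. Along this line $B+w$ changes sign, at
\begin{equation}
\frac{\kappa_1^*}{\beta}\simeq-\frac{8\pi\,(B_{sc}+w)}{1+2^{3/2}}\;\ell^{-3} \;,
\qquad \kappa_2^*\simeq\frac12\,\kappa_1^* \;.
\end{equation}
The power of $\ell$, the ratio of the couplings and the factor $1+2^{3/2}$
agree with eq.~(\ref{kstar}) for $\eta=0$, $\omega=1$ and $\omega_{rot}=2$.
The added couplings are antiferromagnetic, as result (A) demands.

\section{Comparison with the literature}
Table \ref{compare} collects the results on the existence of improved models
for $N\ge3$.

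\begin{table}[ht]
\caption{\sl \label{compare}
Improved models for $N\ge3$. We write sc for simple cubic, nn for the nearest
neighbour ferromagnet and MC for Monte Carlo. Ref.~\cite{Ha22} quotes the
value for $N=3$ from earlier work.}
\begin{center}
\small
\begin{tabular}{|l|c|l|l|c|}
\hline
model & $N$ & result & method & ref. \\
\hline
sc, nn & 3 & $\lambda^*=4.4(7)$, $5.17(11)$ & MC & \cite{Ha01,Ha22} \\
sc, nn & 4 & $\lambda^*=12.5(4.0)$, $18.4(9)$ & MC & \cite{Ha01,Ha22} \\
sc, nn & 6--12 & no $\lambda^*$ & MC & \cite{Ha22} \\
sc, nn & $\infty$ & no $\lambda^*$ & exact & \cite{pisa} \\
sc, antiferromagnetic term & $\infty$ & $\lambda^*$ exists & numerical & \cite{CPR} \\
\hline
any Bravais ferromagnet & $\infty$ & no $\lambda^*$ & proof & sec.~3 \\
truncated diamond, nn & $\infty$ & $\lambda^*/N=0.1852\ldots$ & proof & sec.~4 \\
sc, two added couplings & any & $u_3=u_{rot}=0$ & RG & sec.~5 \\
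\hline
\end{tabular}
\end{center}
\end{table}

The closest earlier work is that of Campostrini, Parruccini and Rossi
\cite{CPR}. They derived the condition $B+w=0$ for general lattice Laplacians
on the cubic lattice; in their notation $B=-2\gamma_0$ and $w=2\gamma$. They
also computed the $1/N$ correction for the standard model. By numerical
integration they found that $B$ becomes negative when a sufficiently strong
antiferromagnetic coupling at distance two is added. This includes the
Symanzik Laplacian, which is isotropic at order $k^4$. The existence of
improved models at $N=\infty$ is therefore due to them. Result (A) shows that
on a Bravais lattice a coupling of this sign cannot be avoided. Result (B)
shows that on another lattice it can, and result (C) covers finite $N$.

For the Ising model it is known that a larger interaction range moves the
system towards the Gaussian fixed point \cite{LBB}, and lattices of low
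coordination number have been used to obtain large corrections \cite{QDSB}.
The choice of lattice in section 4 follows the same intuition. A low
coordination number alone is not sufficient, however. The diamond lattice and
its truncation both have four neighbours per site, but opposite signs of $B$.

With a coupling to third neighbours, $u_3$ and $u_{rot}$ have been tuned to
zero together in simulations for $N=1$ \cite{Ha21}. For $N=2$ the analogous
family contains no common zero \cite{Ha25}. Result (C) provides a family that
does contain one, for $N=2$ and all larger $N$.

\section{Conclusions}
The bound on $N$ met in the standard model is not a property of the $O(N)$
universality classes. At $N=\infty$ the obstruction extends to all translation
invariant ferromagnets of finite range on Bravais lattices, but it disappears
on the truncated diamond lattice. Within the RG theory, improved models exist
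on the simple cubic lattice for every $N$. This answers the question left
open in ref.~\cite{Ha01}.

We have performed no simulations and give no new estimates of critical
exponents. Result (C) is not a rigorous theorem, and it does not say how
large $\ell$ must be. The remaining corrections grow with $\ell$ and are small
only for $L\gg\ell$, so in practice one should use the smallest $\ell$ that works.

For Monte Carlo work the truncated diamond lattice seems the better choice.
The model is ferromagnetic, so the usual cluster algorithms apply, and
eq.~(\ref{lamstar}) supplies a starting value at large $N$. Whether this one
lattice has a finite $\lambda^*$ for all $N\ge5$ remains to be determined.

\end{document}
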